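# Stark effect and stability of holographic mesons at finite electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the mesons of the D3/D7 model in a constant electric field, throughout the meson phase and for arbitrary R-charge. We show that no bosonic fluctuation of any momentum grows before the first turning point of the embeddings. We also count the tachyonic modes beyond that point. The Stark shifts of the scalar and vector mesons are obtained in closed form to second order for all levels. For highly excited levels they are obtained to all orders in the field, and the splitting is governed by a single angle $\Theta$. Levels meet when $\Theta$ is a multiple of $\pi/2$. We prove that the first such resonance lies on the stable branch and that its high-level crossings are all avoided. At their centers the residue matrix of the Green's function reduces to one component.

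## 1 Introduction

Probe D7-branes add quarks to the AdS/CFT correspondence [1, 2], and their normal modes give an exactly known spectrum of mesons [3]. An electric field bends the brane and eventually dissociates the mesons [4, 5, 6]. Near the transition, the embeddings form a self-similar family with repeated turning points [7].

Ishigaki, Kinoshita and Matsumoto [8] computed the spectrum numerically for the lowest two levels at zero momentum and zero R-charge. They found that the scalar meson mixes with the vector meson polarized along the field, that the mixed levels avoid crossing, and that tachyons appear at turning points. They also observed that the residue matrix has a single nonzero entry almost exactly at the center of an avoided crossing. They expected this to hold for every crossing and left its explanation open.

Analytic results have been limited to weak fields and zero R-charge. They are the linear splitting of the mixed modes [9, 8], the quadratic shift of the pseudoscalar [5], and the quadratic pseudoscalar–vector difference [8]. The stability analysis of [8] excludes the modes that feel the Wess–Zumino term, although axionic couplings in an electric field can cause instabilities at finite momentum [10]. Even the link between turning points and tachyons needs an argument when modes mix, since it was recently reported to fail for a rotating D7-brane in a magnetic field [11].

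In this paper we obtain the following results for the meson phase.

1. Before the first turning point, every bosonic mode has a real frequency. Modes with $SO(4)$ R-charge have real frequencies on every branch.
2. The number of homogeneous tachyons equals the number of nodes of an explicit function. It changes by one at each turning point and diverges at the critical embedding.
3. The Stark shift is given by (4.5) for all levels through order $E^2$, and by (4.7) for high levels at any $E$.
4. The high-level avoided crossings and their residues are given by (4.10) and (4.12). These formulas explain the observation of [8].

Section 2 describes the embeddings. Section 3 treats their perturbations and proves stability. Section 4 derives the spectra, and section 5 states what remains open. The longer calculations are in the appendices.

## 2 Background

### 2.1 D3/D7 model with an external electric field

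We set the AdS radius and $2\pi\alpha'$ to one. With $r^2=\rho^2+W^2$ and $A=2,3$, the metric is

$$
ds_{10}^2=r^2(-dt^2+dx^2+dx^Adx^A)+r^{-2}(d\rho^2+\rho^2d\Omega_3^2+dW^2+W^2d\psi^2). \tag{2.1}
$$

Up to normalization, the action is

$$
-\int\sqrt{-\det(g+F)}+\frac12\int C_4\wedge F\wedge F,\qquad C_4=r^4d^4x+\frac{\rho^4}{r^4}\,d\psi\wedge d\Omega_3 . \tag{2.2}
$$

The signs of the two terms in $C_4$ will not matter.

The background has $\psi=0$, $A_x=-Et$ with $E>0$, and $W=W(\rho)$. We regard it as a hypersurface $\Sigma$ in flat $\mathbb R^5$. Its action is the weighted area $-\int f\,d\Sigma$, and we define

$$
f=\sqrt{1-\frac{E^2}{r^4}},\qquad \sigma=\log f,\qquad q=r\frac{d\sigma}{dr}=\frac{2E^2}{r^4-E^2}. \tag{2.3}
$$

Let $s$ be the arclength of the profile and $\tan\beta=W'$. The position vector has tangential and normal components

$$
p=\rho\cos\beta+W\sin\beta,\qquad P=W\cos\beta-\rho\sin\beta .
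$$

The principal curvatures are $\kappa_1=d\beta/ds$ and, three times, $\kappa_2=\sin\beta/\rho$. We write $|\kappa|^2=\kappa_1^2+3\kappa_2^2$ and denote the unit normal by $N$. The equation of motion is

$$
K\equiv\kappa_1+3\kappa_2=\partial_N\sigma=qP/r^2 . \tag{2.4}
$$

### 2.2 D7-brane embeddings

The meson phase consists of the Minkowski embeddings. They solve

$$
\frac{W''}{1+W'^2}+\frac{3W'}{\rho}=\frac{q}{r^2}(W-\rho W'),\qquad W(0)=W_0>\sqrt E,\quad W'(0)=0, \tag{2.5}
$$

and depend analytically on $\rho^2$ and $W_0$.

We have $W''(0)>0$. At a first positive zero of $W'$, eq. (2.5) would give $W''>0$. At a first zero of $W-\rho W'$ it would give $(W-\rho W')'>0$. Both are impossible, so

$$
0<W'<W/\rho\qquad(\rho>0). \tag{2.6}
$$

The solution is therefore global, $W$ and $r$ increase, and $p,P>0$.

Since $(\rho^3f\sin\beta)'=\rho^3fqW/(r^2\cos\beta)=O(\rho^{-2})$, the quantity $\rho^3W'$ has a limit. In the variable $\rho^{-2}$, eq. (2.5) is a regular analytic system for $(W,\rho^3W')$. Hence $W=m+c\rho^{-2}+\cdots$ converges at large $\rho$, and the quark mass $m$ and condensate $c$ can serve as initial data. A prime on $m$ or $c$ will mean $d/dW_0$ at fixed $E$. A *turning point* is a sign change of $m'$, that is, an extremum of $E/m^2$ along the family.

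We now introduce

$$
S=P^2/r^2\in(0,1],\qquad y=4\kappa_2/K>0,\qquad \tau=\log r .
$$

At the tip, $S=y=1$. Elementary geometry gives

$$
\frac{dr}{ds}=\frac pr,\quad \frac{dP}{ds}=-\kappa_1p,\quad \frac{d\kappa_2}{ds}=\frac{(\kappa_1-\kappa_2)\cos\beta}{\rho},\quad r^2\cos\beta=\rho p+WP,\quad r^2\sin\beta=Wp-\rho P .
$$

Combining these with (2.4), we find $\partial_\tau\log P=q(\tfrac34y-1)$ and $\partial_\tau\log\rho=(1+qSy/4)/(1-S)$. This gives the closed system

$$
\begin{aligned}
\partial_\tau q&=-2q(q+2),\qquad \partial_\tau S=S\left(\tfrac32qy-2q-2\right),\\
\partial_\tau y&=y\left(6+3q-\tfrac34qy\right)-(y-1)\frac{4+qSy}{1-S}.
\end{aligned}\tag{2.7}
$$

### 2.3 Critical behavior

The critical embedding is approached as $\epsilon=W_0/\sqrt E-1\to0$. With $Y=(S,y)$ and $d\sigma=q\,d\tau$, eq. (2.7) becomes

$$
\frac{dY}{d\sigma}=\mathbf F(Y)+O(e^{2\sigma}),\qquad \mathbf F=\left(S\left(\tfrac32y-2\right),\ y\left[3-\tfrac34y-\frac{(y-1)S}{1-S}\right]\right). \tag{2.8}
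$$

The function $\tfrac32y-2\log(Sy)-\tfrac13\log(1-S)$ is proper on $0<S<1$, $y>0$. Along the flow of $\mathbf F$ its derivative is

$$
-\tfrac32\left(y-\tfrac43\right)^2\left(\tfrac34+\tfrac{S}{1-S}\right)\le0 .
$$

By LaSalle's principle, every orbit tends to the cone $Y_c=(6/7,4/3)$. The linearization there has trace $-9$ and determinant $28$. Its eigenvalues $(-9\pm i\sqrt{31})/2$ correspond to the known exponents [7, 8].

Appendix C derives two consequences for the full equation. For sufficiently small $\epsilon$, the combination $m'c''-c'm''$ is nonzero and has a fixed sign. The number of turning points passed on the way to $\epsilon$ is

$$
\frac{\sqrt{31}}{4\pi}\log\frac1\epsilon+O(1). \tag{2.9}
$$

## 3 Linear perturbations

### 3.1 Perturbation fields

The bosonic perturbations are the normal displacement $\xi$ of $\Sigma$, the angle $\psi$, and the gauge field $a$. They may depend on all eight worldvolume coordinates, and we take them to be normalizable as in [3]. For nonzero frequency we can set $a_t=0$. The spatial part of $da$ is denoted by $b$.

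Appendix A shows that the quadratic Lagrangian is

$$
L_2=\mathcal K+\int d^3x\,d\Sigma\,\frac{4EP}{r^6f^3}\,\xi\dot a_x-\mathcal V, \tag{3.1}
$$

$$
2\mathcal K=\int\frac{d^3x\,d\Sigma}{r^4f}\left[\dot\xi^2+W^2\dot\psi^2+f^{-2}\dot a_x^2+\dot a_A\dot a_A+r^4|\dot a_\Sigma|^2\right], \tag{3.2}
$$

$$
2\mathcal V=\int d^3x\left\{Q[\xi]+\int d\Sigma\,f\left[\frac{f^{-2}(\partial_x\xi)^2+(\partial_A\xi)^2}{r^4}+I_1+I_2+I_3\right]\right\}. \tag{3.3}
$$

Here $Q=-\int d\Sigma\,f\,\xi\mathcal J\xi$ is the second variation of the weighted area, with

$$
\mathcal J=\mathcal D+|\kappa|^2-\sigma_{NN},\qquad \mathcal D=f^{-1}\nabla\cdot f\nabla . \tag{3.4}
$$

The symbol $\nabla$ refers to $\Sigma$, and $\sigma_{NN}$ is the second normal derivative in $\mathbb R^5$. The remaining terms are

$$
\begin{aligned}
I_1&=r^4\left(|b_\Sigma|^2\pm f\,b_\Sigma\cdot{*b_\Sigma}\right),\\
I_2&=|\boldsymbol\Pi|^2+|\mathbf b|^2\pm\frac{2E\rho}{r^2fW}\,\boldsymbol\Pi\cdot\mathbf b,\\
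I_3&=W^2\left(|\nabla_{S^3}\psi|^2+\frac{(\partial_x\psi)^2}{r^4f^2}\right)+\sum_A|b_{A,S^3}|^2+\frac{|b_{x\Sigma}|^2+r^{-4}b_{xA}b_{xA}}{f^2},
\end{aligned}\tag{3.5}
$$

where $\boldsymbol\Pi=W(\partial_s\psi,\,r^{-2}\partial_2\psi,\,r^{-2}\partial_3\psi)$ and $\mathbf b=(r^{-2}b_{23},\,b_{3s},\,b_{s2})$. The terms with $\pm$ come from the Wess–Zumino action.

### 3.2 Positivity of the energy

Clearly $I_3\ge0$, and $I_1\ge0$ because $f<1$. The term $I_2$ is nonnegative because

$$
r^4f^2W^2-E^2\rho^2=r^2(r^2W^2-E^2)>0, \tag{3.6}
$$

which follows from $r\ge W\ge W_0>\sqrt E$. Only $Q$ can be negative.

Expand $\xi$ in $S^3$ harmonics of degree $\ell$. A rotation of $\mathbb R^5$ that tilts $\Sigma$ preserves $f$. Its normal component is $p$ times an $\ell=1$ harmonic, which is therefore annihilated by $\mathcal J$. Since $p>0$, we may substitute $\xi=pG(s)$ and obtain

$$
Q=\int ds\,\rho^3f\left[p^2(\partial_sG)^2+\frac{\ell(\ell+2)-3}{\rho^2}\,\xi^2\right]. \tag{3.7}
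$$

This is strictly positive for normalizable $\xi\neq0$ with $\ell\ge1$, because $p$ itself is not normalizable.

Now take a mode proportional to $e^{-i\omega t}$ and contract its equation with the conjugate mode. The result is $\omega^2\mathcal K+\omega\mathcal G-\mathcal V=0$, where $\mathcal K>0$ and $\mathcal V$ now denote Hermitian forms and $\mathcal G$ is real. If $\mathcal V\ge0$, both roots are real. We conclude:

**Result 1.** *On every Minkowski embedding, all bosonic modes in nontrivial $SO(4)$ representations have real frequencies at every spatial momentum. If $Q\ge0$ for $\ell=0$, the same is true of all bosonic modes.*

### 3.3 Homogeneous modes

At zero spatial momentum, the fields $(\xi,\,a_x/f,\,a_A,\,W\psi)$ decouple from $a_\Sigma$. They share the inner product with measure $d\Sigma/(r^4f)$. Using $\mathcal DW=qW/r^2$, we read off their wave operators:

$$
\begin{aligned}
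h_1&=-r^4f^2\mathcal J, & h_2&=h_\perp-r^4f^2\nabla^2\sigma,\\
h_\perp&=-r^4f^2\mathcal D, & h_{\rm ps}&=h_\perp+2E^2/r^2 .
\end{aligned}\tag{3.8}
$$

The operators $h_2$, $h_\perp$ and $h_{\rm ps}$ are strictly positive, since their quadratic forms are the integrals of $f^{-1}|\nabla a_x|^2$, $f|\nabla a_A|^2$ and $fW^2|\nabla\psi|^2$. The min–max principle also gives $0<\omega_{\rm ps}^2-\omega_\perp^2<2E^2/W_0^2$ for every level.

With $(\xi,a_x/f)=(\phi_1,-i\phi_2)e^{-i\omega t}$, the coupled sector obeys

$$
h_1\phi_1+2\omega\Omega\phi_2=\omega^2\phi_1,\qquad h_2\phi_2+2\omega\Omega\phi_1=\omega^2\phi_2,\qquad \Omega=\frac{2EP}{r^2f}. \tag{3.9}
$$

The difference of the two operators is a function. We use $\nabla^2\sigma=\nabla^2_{\mathbb R^5}\sigma-\sigma_{NN}+K^2$, together with $\nabla^2_{\mathbb R^5}\sigma=-(q+2q^2)/r^2$ and $|\kappa|^2-K^2=\tfrac34y(y-2)K^2$. This gives

$$
U\equiv\frac{h_2-h_1}{2}=\frac{E^2}{r^2}\left[1+2q+\tfrac34qSy(y-2)\right]. \tag{3.10}
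$$

Define the tortoise coordinate by $d\zeta=ds/(r^2f)$, with $0<\zeta<L$. After the fields are multiplied by $\rho^{3/2}/r$, each operator takes the form $h_i=-\partial_\zeta^2+V_i$. At distance $d$ from either endpoint, the expansions of section 2.2 show that $\Omega$ and $V_i-\gamma/d^2$ are even analytic functions of $d$, where

$$
\gamma=(\ell+1)^2-\tfrac14 .
$$

Normalizability thus fixes a self-adjoint realization of each $h_i$, with simple discrete spectrum.

## 4 Spectra of mesons

### 4.1 Tachyonic modes

Although (3.9) is quadratic in $\omega$, it is equivalent to a self-adjoint problem for $\omega^2$. The transformation is an operator form of dualizing the scalar $a_x$ in two dimensions. For $\omega\ne0$, set $\Psi=h_2^{1/2}\phi_2/\omega$. The second equation in (3.9) gives $\omega\phi_2=h_2^{1/2}\Psi+2\Omega\phi_1$, and the system becomes

$$
h_1\phi_1+2\Omega\left(h_2^{1/2}\Psi+2\Omega\phi_1\right)=\omega^2\phi_1,\qquad h_2^{1/2}\left(h_2^{1/2}\Psi+2\Omega\phi_1\right)=\omega^2\Psi .
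$$

These steps are reversible. The last equations form the eigenvalue problem of the closed quadratic form

$$
\langle\phi_1,h_1\phi_1\rangle+\left\|h_2^{1/2}\Psi+2\Omega\phi_1\right\|^2 . \tag{4.1}
$$

Hence $\omega^2$ is always real. Because $h_2$ is invertible, the argument of the second term can be chosen independently of $\phi_1$. The form (4.1) therefore has exactly as many negative and zero eigenvalues as $h_1$.

By (3.7), only $\ell=0$ contributes. The function $\xi_0=\cos\beta\;\partial W/\partial W_0$ is the regular solution of $h_1\xi_0=0$. By Sturm's theorem, its number of nodes is the number of negative eigenvalues of $h_1$. Node counting of this kind was applied to uncoupled brane fluctuations in [12].

At large $\rho$ we have $\xi_0\simeq m'+c'/\rho^2$. A zero mode thus exists exactly when $m'=0$, and $c'\ne0$ there by section 2.2. Near such a point, let $\mu$ be the small eigenvalue of $h_1$, with eigenfunction $\xi_\mu\simeq c_\mu/\rho^2$. Green's identity gives $\mu\langle\xi_\mu,\xi_0\rangle=2c_\mu m'$. Therefore

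$$
\mu=\left[\frac{2c'}{\|\xi_0\|^2}+o(1)\right]m', \tag{4.2}
$$

where the norm is evaluated at the zero of $m'$. So $\mu$ changes sign exactly at turning points, in the direction fixed by the sign of $c'm''$. This is Poincaré's turning-point rule [13].

Appendix B proves that $h_1>0$ whenever $W_0^4\ge\tfrac32E^2$. Hence $h_1\ge0$ from $W_0=\infty$ down to the first turning point. We call this interval the *stable branch*.

By section 2.3, $c'm''$ has the same sign at all turning points close enough to the critical embedding. There are infinitely many of them, and the number of tachyons cannot become negative. Each of them must therefore add a tachyon.

**Result 2.** *No bosonic mode grows on the stable branch, and stability is lost exactly at the first turning point. On any Minkowski embedding, the number $\mathcal N$ of homogeneous modes with $\omega^2<0$ equals the number of nodes of $\partial W/\partial W_0$. It changes by one at each turning point, increases at all but at most finitely many of them, and obeys*

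$$
\mathcal N=\frac{\sqrt{31}}{4\pi}\log\frac1\epsilon+O(1). \tag{4.3}
$$

If the coupled $\ell=0$ levels are ordered as $0_-,0_+,1_-,1_+,\dots$, they cross $\omega^2=0$ one at a time, and every one of them eventually becomes tachyonic. Tachyons at turning points were found numerically for thermal embeddings in [14], and for the present ones in [8].

### 4.2 Stark effect for small $E$

Set $m=1$ and $z=1/(1+\rho^2)$. Through order $E^2$, the hypersurface is intrinsically flat, and

$$
W=1-\tfrac14E^2z,\qquad (r^4f^2)^{-1}=z^2(1+2E^2z^2),
$$

$$
\nabla^2\sigma=E^2(12z^4-4z^3),\qquad \sigma_{NN}=E^2(2z^3-12z^4).
$$

Multiply the fields by $f^{1/2}$ and define $\chi_\pm=(\phi_1\pm\phi_2)/\sqrt2$. Each field then satisfies

$$
\left[-z^{-2}\nabla^2+4\varsigma E\omega z+E^2(\mathsf w-2\omega^2z^2)\right]\chi=\omega^2\chi, \tag{4.4}
$$

with the following values of $\varsigma$ and $\mathsf w$. The last column is used in (4.5).

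| mode | $\varsigma$ | $\mathsf w$ | $C$ |
|---|---|---|---|
| $\chi_\pm$ | $\pm1$ | $z-6z^2$ | $1/2$ |
| transverse vector | $0$ | $6z^2-2z$ | $2$ |
| pseudoscalar | $0$ | $6z^2$ | $3$ |

We have omitted a term $-E^2z$ that mixes $\chi_+$ with $\chi_-$. Their degeneracy is lifted at order $E$, so this term affects the frequencies only at order $E^3$.

The unperturbed eigenvalues are $\bar\omega^2=4(j+1)(j+2)$ with $j=n+\ell$ [3]. The radial eigenfunctions are $z^{1+\ell/2}(1-z)^{\ell/2}C_n^{(\ell+3/2)}(2z-1)$. By the Gegenbauer recurrence, $2z-1$ has no diagonal elements, and its squared element between $n$ and $n-1$ is

$$
\alpha_n^2=\frac{n(n+2\ell+2)}{(2j+1)(2j+3)}.
$$

Define $\Gamma=(2\ell+1)(2\ell+3)/(\bar\omega^2-3)$. Then

$$
\langle z\rangle=\frac12,\qquad \langle z^2\rangle=\frac{3-\Gamma}{8},\qquad 4\bar\omega^2\left[\frac{\alpha_n^2}{8(j+1)}-\frac{\alpha_{n+1}^2}{8(j+2)}\right]=\frac{1-3\Gamma}{2}.
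$$

The last expression is the second-order contribution of $2\omega(2z-1)$. Consequently,

$$
(\omega-\varsigma E)^2=\bar\omega^2+E^2\left[\langle\mathsf w\rangle-2\bar\omega^2\langle z^2\rangle+\tfrac32\varsigma^2(1-\Gamma)\right]+O(E^3).
$$

In all three cases $\Gamma$ enters only through $(\bar\omega^2-3)\Gamma$. Restoring $m$, so that $\bar\omega=2m\sqrt{(j+1)(j+2)}$, we obtain

$$
\boxed{\ \omega=\bar\omega+\varsigma\frac Em+\frac{E^2}{2m^2\bar\omega}\Big[\ell(\ell+2)-3(j+1)(j+2)+C\Big]+O(E^3).\ } \tag{4.5}
$$

For $\ell=0$, this reproduces the linear splitting of [9] and the difference $\omega_{\rm ps}-\omega_\perp=E^2/(2m^2\bar\omega)$ of [8]. It also shows that the linear splitting does not depend on the R-charge.

### 4.3 Stark effect for finite $E$

Let $V=(V_1+V_2)/2$. Without approximation, (3.9) reads

$$
-\partial_\zeta^2\chi_\pm+(V+\Omega^2)\chi_\pm-U\chi_\mp=(\omega\mp\Omega)^2\chi_\pm . \tag{4.6}
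$$

At high frequency the two polarizations have local wavenumbers $\omega\mp\Omega$. Appendix D solves (4.6) with error bounds and gives the following.

**Result 3.** *For fixed $\ell$, the high levels on any Minkowski embedding are*

$$
\boxed{\ \omega_{n}^{\pm}L=\pi\left(n+\ell+\tfrac32\right)\pm\Theta+O(1/n),\ } \tag{4.7}
$$

*where, with $W=r\sin\theta$,*

$$
L=\int\frac{ds}{\sqrt{r^4-E^2}},\qquad \Theta=\int_0^L\Omega\,d\zeta=\int_0^{\pi/2}\frac{2Er^2}{r^4-E^2}\,d\theta . \tag{4.8}
$$

*The transverse vector and the pseudoscalar obey (4.7) without the term $\pm\Theta$. The error is uniform on compact sets of embeddings.*

The second form of $\Theta$ follows from $P\,ds=-r^2d\theta$. In (4.7) the labels follow the polarizations through any crossings. For $\Theta<\pi/2$ they agree with the ordering of section 4.1.

At weak field, $\Theta/L\to E/m$ and $L=\frac{\pi}{2m}(1+\frac{3E^2}{8m^4}+\cdots)$. Both agree with the large-$n$ limit of (4.5). Near the critical embedding, appendix C gives

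$$
\Theta=\frac{\sqrt6}{2}\log\frac1\epsilon+O(1). \tag{4.9}
$$

### 4.4 Avoided crossing

By (4.7), the levels $n_+$ and $(n+k)_-$ meet when $\Theta=k\pi/2$. To leading order this happens on the same embedding for all $n$ and $\ell$. By (4.9), every $k\ge1$ occurs.

At such a resonance, define

$$
\mathcal A=\lim_{d\to0}\left[\int_d^{L-d}(V+\Omega^2)\,d\zeta-\frac{2\gamma}{d}\right],\qquad \mathcal B=\int_0^L U\cos\left(2\int_\zeta^L\Omega\right)d\zeta .
$$

For nearby embeddings, set

$$
\delta=\Theta-\frac{k\pi}2,\qquad \nu=n+\ell+\frac{3+k}{2},\qquad \eta=\frac{\mathcal BL}{2\pi\nu}.
$$

If $\mathcal B\neq0$ and $\delta=O(1/n)$, appendix D gives the two levels

$$
\omega L=\pi\nu+\frac{\mathcal AL}{2\pi\nu}\pm\sqrt{\delta^2+\eta^2}+O\!\left(\frac{\log n}{n^2}\right). \tag{4.10}
$$

Their boundary amplitudes $(d_+,d_-)$ are, up to $O(\log n/n)$, the normalized eigenvectors of

$$
\begin{pmatrix}\delta&-\eta\\-\eta&-\delta\end{pmatrix}. \tag{4.11}
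$$

Consider now the $2\times2$ Green's function of the scalar ($w$) and parallel vector ($a$) operators. Its pole term is proportional to the normal mode, and it is Hermitian for real $\omega$ by flux conservation. Its residue $Z$ at a simple pole is therefore proportional to $\mathbf d\,\mathbf d^\dagger$, with $\mathbf d=(d_++d_-,\,-i(d_+-d_-))$. From (4.11),

$$
\frac{Z_{ww}-Z_{aa}}{Z_{ww}+Z_{aa}}=\frac{\mp\eta}{\sqrt{\delta^2+\eta^2}},\qquad \frac{-2iZ_{wa}}{Z_{ww}+Z_{aa}}=\frac{\pm\delta}{\sqrt{\delta^2+\eta^2}}, \tag{4.12}
$$

up to $O(\log n/n)$. The upper signs refer to the upper level.

The second ratio is real and continuous, so it has an exact zero at some $\delta=O(n^{-2}\log n)$. Since $Z$ has rank one, only one entry survives there. By (4.10), the gap is smallest at $\delta=O(n^{-3/2}\sqrt{\log n})$. Both distances are small compared with the width $|\eta|\sim1/n$ of the crossing.

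It remains to locate the first resonance and to show that its $\mathcal B$ is nonzero. On the stable branch $\xi_0>0$, so $\partial r/\partial W_0=r\xi_0/P>0$ at fixed $\theta$. Thus $\Theta$ increases strictly as $W_0$ decreases. Appendix B shows that $\Theta>\pi/2$ already at $W_0^4=\tfrac32E^2$. There is therefore exactly one field $E_1$ on the stable branch with $\Theta=\pi/2$, and $d\Theta/dE>0$ there at fixed $m$.

Next, (3.10) gives

$$
\frac U\Omega=\frac{Efq}{2P}\left[\frac1q+2+\tfrac34Sy(y-2)\right].
$$

The prefactor has logarithmic $\tau$-derivative $-4-\tfrac34qy$. Differentiating the bracket with (2.7) and collecting terms, we find

$$
\frac{2P}{Efq}\,\partial_\tau\frac U\Omega=-\frac34y-\frac32Sy^2-\frac9{16}qSy^3-\left(6+\frac32qy\right)\frac{(1-Sy)^2}{1-S}<0 . \tag{4.13}
$$

So $U/\Omega$ decreases strictly along every embedding. With $\vartheta=\int_0^\zeta\Omega$, the first resonance has

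$$
\mathcal B=-\int_0^{\pi/4}\left[\frac U\Omega(\vartheta)-\frac U\Omega\left(\frac\pi2-\vartheta\right)\right]\cos2\vartheta\,d\vartheta<0 . \tag{4.14}
$$

**Result 4.** *For every $\ell$ and all sufficiently large $n$, the levels $n_+$ and $(n+1)_-$ undergo an avoided crossing on the stable branch. The crossings accumulate at $E_1$, and the minimal gap is asymptotic to $|\mathcal B|/(\pi n)$, with $\mathcal B\neq0$ independent of $\ell$. Each of the two levels has a point, asymptotically at the center of the crossing, where only one residue survives. It is $Z_{aa}$ for the lower level and $Z_{ww}$ for the upper level.*

The lowest crossing lies outside the range of this proof. Nevertheless, the numerical results of [8] show the same assignment, with $Z_{aa}$ surviving for $0_+$ and $Z_{ww}$ for $1_-$.

## 5 Conclusion and discussion

We have shown that the first branch of the meson phase has no growing bosonic mode at any momentum or R-charge. Beyond it, the homogeneous tachyons are counted by the static embedding problem. We have also found the complete quadratic Stark shift of the five scalar and vector towers, and their high-level spectrum at finite field.

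The vanishing of residues now has a simple explanation. Away from a resonance, the mixing $\Omega$ selects the circular polarizations $\chi_\pm$. At a resonance, the phase difference $2\Theta$ between them is a multiple of $\pi$. The smaller term $U$ then selects the linear polarizations, which couple to the scalar and vector operators separately.

Three questions remain open. First, ref. [8] suggests that the $i$-th coupled level becomes tachyonic at precisely the $i$-th turning point. We have proved this for $i=1$, and we have proved that all late turning points add one tachyon each. We have not excluded finitely many intermediate turning points that remove one. Second, we have proved $\mathcal B\ne0$ only for $k=1$, so (4.10) and (4.12) are conditional on it for $k\ge2$. Third, our arguments do not cover fermionic modes or the dissociation phase, whose stability was studied numerically in [15].

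## A The effective action of the perturbation fields

Let $I,J$ run over the seven spatial worldvolume directions, and let $M_{IJ}=g_{IJ}+b_{IJ}$. The components $g_{tI}$ are of second order and multiply the antisymmetric part of $M^{-1}$. Up to cubic terms, therefore,

$$
-\det(g+F)=\det M\left[r^2-r^{-2}(\dot\xi^2+W^2\dot\psi^2)-F_{tI}(M^{-1})^{IJ}F_{tJ}\right], \tag{A.1}
$$

where $F_{tI}=-E\delta_I^x+\dot a_I$ and $r$ is evaluated on the displaced brane.

The terms quadratic in velocities give (3.2). The symmetric components $(M^{-1})^{(xI)}$ with $I\ne x$ are of second order. The only term linear in velocities is thus $-f\,d\Sigma\,E\dot a_x/(r^4-E^2)$. By (2.4), $f\,d\Sigma$ has no first-order variation under a normal displacement. Varying the denominator gives the middle term of (3.1).

At zero velocity, expansion by minors turns (A.1) into $r^2\det(M-E^2r^{-2}dx^2)$. This is the static Born–Infeld determinant with the metric component $r^2dx^2$ replaced by $r^2f^2dx^2$. It is even in $b$, so $b$ does not mix with the scalars. Its expansion gives (3.3) without the terms marked $\pm$.

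The first part of $C_4$ contributes $\pm\tfrac12r^4\,b_\Sigma\wedge b_\Sigma$. Since $b_\Sigma\wedge b_\Sigma$ is a total derivative, we may replace $r^4$ by $r^4-E^2=r^4f^2$. This gives $I_1$. The second part of $C_4$, combined with one background field strength, contributes

$$
\pm E\rho\,r^{-4}\left(\partial_s\psi\,b_{23}+\partial_2\psi\,b_{3s}+\partial_3\psi\,b_{s2}\right)d\Sigma .
$$

This gives $I_2$. Neither part contains velocities.

## B Bounds on the stable branch

Set $E=1$, $v=1/r^2$ and $v_0=1/W_0^2$, so that $f^2=1-v^2$ and $qf^2=2v^2$. From (2.7),

$$
\partial_\tau\log(Sy)=4+q+\tfrac34qy-\frac{y-1}{y(1-S)}(4+qSy).
$$

If $Sy\le1$, then $(y-1)/y\le1-S$, and the right side is at least $\tfrac34qy>0$. Since $Sy=1$ at the tip, $Sy\ge1$ everywhere. It follows that $\partial_\tau(Sr^2f^2)=\tfrac32qr^2f^2Sy\ge3v$. Integration gives

$$
S\ge\frac{v\left(C_0-\frac32v\right)}{1-v^2},\qquad C_0=\frac1{v_0}+\frac{v_0}2 . \tag{B.1}
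$$

**Positivity of $h_1$.** A dilation displaces $\Sigma$ normally by $P$. Varying (2.4) under it gives $\mathcal JP=2q(q+2)P/r^2$. Hence, for $\ell=0$ and $\xi=PG$,

$$
Q=\int ds\,\rho^3fP^2\left[(\partial_sG)^2-\frac{2q(q+2)}{r^2}G^2\right].
$$

For any function $\Lambda(r)$, complete the square using $\partial_s(\rho^3fp)=\rho^3f(4+q)$:

$$
Q=\int ds\,\rho^3fP^2\left[\left(\partial_sG+\frac{\Lambda p}{r^2}G\right)^2+\frac{\mathcal R}{r^2}G^2\right],
$$

$$
\mathcal R=\Lambda(4+q)-2q(q+2)+(1-S)\left[\partial_\tau\Lambda-2\Lambda-\Lambda^2+q\left(\tfrac32y-2\right)\Lambda\right].
$$

We choose $\Lambda=2(q+1)$ and use $y\ge1$. Then $\mathcal R\ge S(9q^2+21q+8)-9q^2-15q$. This is positive if

$$
S>\frac{3v^2(5+v^2)}{4+13v^2+v^4}.
$$

For $v_0^2\le2/3$ we have $C_0\ge\sqrt{8/3}>13/8$. By (B.1), it suffices that

$$
R(v)=52-168v+169v^2-60v^3+13v^4+12v^5>0 .
$$

We have $R(2/3)=40/27$ and $R'(2/3)=124/27$. Also $R''\ge338-360v+156v^2>130$ for $v\ge0$. Therefore $R\ge40/27-(124/27)^2/260>0$, which proves $h_1>0$.

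**Lower bound on $\Theta$.** Since $P/p=\sqrt{S/(1-S)}$, eq. (4.8) can be written as

$$
\Theta=\int_0^{v_0}\sqrt{\frac S{1-S}}\,\frac{dv}{1-v^2}. \tag{B.2}
$$

At $v_0^2=2/3$ we have $C_0=2v_0$, and (B.1) gives

$$
\frac S{1-S}\ge\frac{v(4v_0-3v)}{(v_0-v)(3v_0-v)}\ge\frac{v}{2(v_0-v)} .
$$

Consequently,

$$
\Theta\ge\frac{\pi}{2\sqrt2}\left[\frac1{\sqrt{1-v_0}}-\frac1{\sqrt{1+v_0}}\right]=\frac\pi2\sqrt{3-\sqrt3}>\frac\pi2 .
$$

## C The near-critical family

Set $E=1$ and label the embeddings by $\sigma_0=\log f(W_0)=\tfrac12\log\epsilon+O(1)$. Under the rescaling $W=1+\epsilon\,\hat w(\rho/\epsilon)$, the problem (2.5) is analytic at $\epsilon=0$. For fixed $T>0$, therefore, $Y(\sigma_0+T)$ is a smooth function of $T$ and $e^{2\sigma_0}$ down to $e^{2\sigma_0}=0$. Its limit $\hat Y(T)$ is a nonconstant orbit of $\mathbf F$, which tends to $Y_c$.

Fix $T$ large and $\sigma_1$ sufficiently negative, and let $\sigma_0\to-\infty$. Linear stability of $Y_c$ and Gronwall's inequality give

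$$
|Y-Y_c|=O\left(e^{-4(\sigma-\sigma_0)}+e^{2\sigma}\right),\qquad \sigma_0+T\le\sigma\le\sigma_1, \tag{C.1}
$$

with a constant independent of $T$.

The coefficient matrix of the variational equation thus differs from $\mathsf A=D\mathbf F(Y_c)$ by a term with uniformly bounded integral. Its propagator $\Phi(\sigma,\sigma')$ is $e^{-9(\sigma-\sigma')/2}$ times a uniformly bounded matrix with uniformly bounded inverse. It rotates any vector through $\frac{\sqrt{31}}2(\sigma-\sigma')+O(1)$.

Let $Y_1$ and $Y_2$ be the first and second $\sigma_0$-derivatives of $Y$ at fixed $\sigma$. At $\sigma_{\rm in}=\sigma_0+T$ they tend to $-\mathbf F(\hat Y)$ and $D\mathbf F(\hat Y)\mathbf F(\hat Y)$. Thus $Y_2=-\mathsf AY_1+O(|Y_1|^2)$ there. Since $\mathsf A$ has no real eigenvector, $Y_1\wedge Y_2$ has a fixed sign and is comparable to $|Y_1|^2$ for large $T$.

The equation for $Y_2$ has a source of order $|Y_1|^2$. Variation of constants gives

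$$
Y_2(\sigma_1)=\Phi(\sigma_1,\sigma_{\rm in})\left[Y_2(\sigma_{\rm in})+O\left(|Y_1(\sigma_{\rm in})|^2\right)\right].
$$

At $\sigma_1$, the wedge product therefore still has a fixed sign and is comparable to $|Y_1|^2$. Moreover $|Y_1(\sigma_1)|=O(e^{9\sigma_0/2})$, so $Y(\sigma_1)$ converges as $\sigma_0\to-\infty$.

Near this limit, the map $Y(\sigma_1)\mapsto(m,c)$ is a local diffeomorphism by section 2.2. It multiplies the wedge product by its Jacobian, up to $O(|Y_1|^3)$. Hence $m'c''-c'm''$ has a fixed sign.

The tangent of the $(m,c)$ curve thus rotates monotonically, through a total angle $\frac{\sqrt{31}}2|\sigma_0|+O(1)$. Each half-turn contains one zero of $m'$, which proves (2.9).

Finally, (B.2) reads $d\Theta=v^{-1}\sqrt{S/(1-S)}\,d\sigma$. On the interval (C.1), the coefficient is $\sqrt6$ plus a term with bounded integral. The two remaining intervals give bounded contributions. This proves (4.9).

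## D The high-frequency expansion

We compare (4.6) with Bessel's equation at each endpoint, following the standard method of [16]. All estimates hold for $\mathrm{Re}\,\omega\to\infty$ with bounded imaginary part.

For $\alpha=\pm$ and $0<\zeta\le L/2$, define

$$
\lambda_\alpha=\int_0^\zeta(\omega-\alpha\Omega),\qquad (u_\alpha,\tilde u_\alpha)=\sqrt{\frac{\pi\lambda_\alpha}{2(\omega-\alpha\Omega)}}\,\big(J_{\ell+1},\,Y_{\ell+1}\big)(\lambda_\alpha).
$$

These functions have unit Wronskian. Because $\Omega$ is even in $\zeta$, they solve a Schrödinger equation with squared wavenumber $(\omega-\alpha\Omega)^2$ and potential $\gamma/\zeta^2+O(1/\omega)$, uniformly in $\zeta$. The remainder of (4.6) is the bounded matrix

$$
\mathsf R=\begin{pmatrix}V+\Omega^2-\gamma/\zeta^2&-U\\-U&V+\Omega^2-\gamma/\zeta^2\end{pmatrix}+O(1/\omega).
$$

Write $\chi_\alpha=u_\alpha e_\alpha+\tilde u_\alpha\tilde e_\alpha$. Variation of constants gives

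$$
\partial_\zeta e_\alpha=-\tilde u_\alpha(\mathsf R\chi)_\alpha,\qquad \partial_\zeta\tilde e_\alpha=u_\alpha(\mathsf R\chi)_\alpha,
$$

and regularity requires $\tilde e(0)=0$.

Let $\varrho=[|\omega|\zeta/(1+|\omega|\zeta)]^{\ell+3/2}$. Then $u=O(\omega^{-1/2}\varrho)$ and $\tilde u=O(\omega^{-1/2}/\varrho)$, so the Volterra iteration converges with successive powers of $1/\omega$. At the midpoint, $e=(1+O(1/\omega))\,e(0)$ and

$$
\tilde e=\left[\frac{\mathsf K^{L}}{2\omega}+O\!\left(\frac{\log\omega}{\omega^2}\right)\right]e(0),\qquad \mathsf K^{L}_{\alpha\alpha'}=\int_0^{L/2}\mathsf R_{\alpha\alpha'}\cos(\lambda_\alpha-\lambda_{\alpha'})\,d\zeta .
$$

The logarithm comes from replacing the Bessel functions by cosines near the endpoint. The rapidly oscillating term is removed by integration by parts.

The same construction from $\zeta=L$ defines $\mathsf K^R$. Since $\Omega(L)=0$, its initial amplitudes are the boundary amplitudes $d_\alpha$, up to a common factor.

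At the midpoint, $u$ and $\tilde u$ are proportional to the cosine and sine of $\lambda-\frac\pi2(\ell+\frac32)+\gamma/(2\lambda)$, up to $O(\omega^{-2})$. The left and right phases add to

$$
\varphi_\alpha=\omega L-\alpha\Theta-\pi\left(\ell+\tfrac32\right)+\frac{2\gamma}{\omega L}.
$$

Matching values and derivatives gives $e_\alpha(0)=d_\alpha\cos\varphi_\alpha+O(|d|/\omega)$ and

$$
\sin\varphi_\alpha\,d_\alpha=\frac1{2\omega}\sum_{\alpha'}\left[\mathsf K^L_{\alpha\alpha'}\cos\varphi_{\alpha'}+\cos\varphi_\alpha\,\mathsf K^R_{\alpha\alpha'}\right]d_{\alpha'}+O\!\left(\frac{\log\omega}{\omega^2}|d|\right). \tag{D.1}
$$

Taking the larger component of $d$ shows that every mode has $\sin\varphi_\alpha=O(1/\omega)$ for some $\alpha$. Conversely, the matrix in (D.1) is analytic in $\omega$. Continuously switching off the right side shows, by the argument principle, that its determinant has one zero for each zero of $\sin\varphi_+\sin\varphi_-$. Self-adjointness of (4.1) makes these zeros real and makes their orders equal to the numbers of modes. This proves (4.7). The uncoupled modes are the scalar case with $\Omega=U=0$.

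Near the $k$-th resonance, $\varphi_+=n\pi+O(1/n)$ and $\varphi_-=(n+k)\pi+O(1/n)$. Multiply (D.1) by $\cos\varphi_\alpha$. To the required accuracy, the diagonal entries of the bracket become $\mathcal A+4\gamma/L$, whose last term cancels the term $2\gamma/(\omega L)$ in $\varphi_\alpha$. The off-diagonal entries become $(-1)^k\mathsf K^L_{+-}+\mathsf K^R_{+-}=-\mathcal B$. Therefore

$$
\left(\omega L-\pi\nu-\frac{\mathcal AL}{2\pi\nu}\right)d=\begin{pmatrix}\delta&-\eta\\-\eta&-\delta\end{pmatrix}d+O\!\left(\frac{\log n}{n^2}|d|\right).
$$

For $\mathcal B\ne0$, the two eigenvalues are separated by an amount of order $1/n$. The argument principle gives one mode near each, and the eigenvectors have errors $O(\log n/n)$. This proves (4.10) and (4.11).
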